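\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\me}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{The Hill--Kertz Prophet Constants Increase with the Number of Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A gambler observes $n$ i.i.d.\ nonnegative random variables one at a time and must stop at one of them, while a prophet receives their maximum. In 1982 Hill and Kertz found the sharp bound $a_n$ on the ratio of the two expected rewards, and conjectured that it is monotone in $n$. We prove that $a_n$ is strictly increasing. More generally, for variables in $[0,1]$ and any given value of the gambler in $(0,1)$, the largest possible value of the prophet is strictly increasing in $n$. Thus the prophet regions are nested, and the sharp bounds on the difference increase too. The proof combines an entropy formula for the Hill--Kertz recursion with Descartes' rule of signs. We also find the rate at which $a_n$ approaches its limit.
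\end{abstract}

\section{Introduction}

For i.i.d.\ nonnegative integrable random variables $X_1,\dots,X_n$ with known distribution, the prophet problem is to compare
$$M_n=\me\max(X_1,\dots,X_n)\qquad\text{and}\qquad V_n=\sup_\tau \me X_\tau ,$$
where $\tau$ runs over the stopping times with values in $\{1,\dots,n\}$. The classic measures of the prophet's advantage are
$$a_n=\sup \frac{M_n}{V_n}\qquad\text{and}\qquad b_n=\sup\,(M_n-V_n).$$
The first supremum is over all distributions with $V_n>0$, and the second over distributions on $[0,1]$. Both constants are determined by the {\it prophet region}, which is the set of pairs $(V_n,M_n)$ arising from distributions on $[0,1]$. We denote its upper boundary by
$$\Gamma_n(v)=\sup\{M_n:\ V_n=v\},\qquad 0\leq v\leq 1 .$$

For independent variables with arbitrary distributions, the sharp bound on the ratio is $2$ for every $n\geq2$ \cite{KS,Survey}. In the i.i.d.\ case the bound depends on $n$, and it is not evident that more observations favour the prophet. One cannot append a worthless observation, as this would make the distributions unequal. The following is known about the dependence on $n$.

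\begin{itemize}
\item[--] Hill and Kertz \cite{HK} characterised $a_n$ and $b_n$ through a nonlinear recursion. For instance, $a_2=4-2\sqrt2\approx1.172$, $a_3\approx 1.221$, $b_2=1/16$ and $b_3\approx0.077$. They proved that $1.1<a_n<1.6$ for $n\geq 2$, and conjectured that the sequence $(a_n)$ is monotone.
\item[--] Kertz \cite{Kertz} found the whole prophet region (see also \cite{SM}) and proved that $a_n$ converges to $1.3414\dots$. Monotonicity was left open, so this did not give a bound for finite $n$.
\item[--] Correa, Foncea, Hoeksma, Oosterwijk and Vredeveld \cite{Correa}, who recount the history of the conjecture, proved that no $a_n$ exceeds the limit.
\item[--] An observation can be written as the maximum of several i.i.d.\ variables, an idea developed by Liu, Paes Leme, P\'al, Schneider and Sivan \cite{Liu}. Revealing these variables one at a time does not affect the prophet and cannot help the gambler. This gives $a_n\leq a_m$ and $b_n\leq b_m$ when $n$ divides $m$.
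\end{itemize}

\noindent
None of these results compares $n$ with $n+1$ in general, and we know of no earlier proof of the conjecture.

We will show that $\Gamma_n(v)<\Gamma_{n+1}(v)$ for every $0<v<1$, and that both $(a_n)$ and $(b_n)$ are strictly increasing (Theorem \ref{main}). In particular, an inequality between $V_{n+1}$ and $M_{n+1}$ which holds for all distributions on $[0,1]$ also holds between $V_n$ and $M_n$. The bound of \cite{Correa} on $a_n$ follows, in strict form.

The proof has some parallels with the work of Gnedin and Derbazi \cite{GD} on the last-success problem. There, too, one has to order the roots of a sequence of equations which cannot be solved explicitly. They transform the equations so that the index enters on one side only, and then compare neighbouring indices at every value of the argument. Their tools are an integral representation, a two-term contiguous relation, and Descartes' rule of signs. Here Descartes' rule justifies the transformation, a variational formula takes the place of the integral, and the two-term relation comes from deleting one item of a sample at random. We do not use the theorems of \cite{GD}, and the argument below is self-contained.

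Finally, we turn to large $n$ and show that $a_n$ falls short of its limit by $c/n+o(1/n)$, with an explicit constant $c\approx0.44$.

\section{The problem with fixed $n$}\label{S2}

The results of this section are due to Hill and Kertz \cite{HK} and Kertz \cite{Kertz}. We include a short derivation in the form needed later. Since $M_1=V_1$, we assume throughout that $n\geq2$.

For $\alpha>0$ define $s_0=0$ and
\begin{equation}\label{rec}
(n-1)\,s_{k+1}^{\,n}=n\,s_k^{\,n-1}+\alpha,\qquad k=0,\dots,n-1,
\end{equation}
taking positive roots. By induction, $s_0<s_1<\dots<s_n$, and each of $s_1,\dots,s_n$ is a continuous function of $\alpha$ which increases strictly from $0$ to $\infty$. Let $\alpha_n$ be the unique root of the equation $s_n=1$. The polynomial
$$g_n(s):=ns^{n-1}-(n-1)s^n$$
increases strictly from $0$ to $1$ on the unit interval. We set
$$\gamma_n(\alpha):=g_n(s_n),\qquad 0<\alpha\leq\alpha_n,$$
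so that $\gamma_n$ increases continuously from $0$ to $\gamma_n(\alpha_n)=1$.

\begin{assertion}\label{fixed}
For every distribution on $[0,1]$ and every $0<\alpha\leq\alpha_n$,
\begin{equation}\label{line}
M_n\leq 1+\alpha V_n-\gamma_n(\alpha)(1-V_n).
\end{equation}
For each $0<\alpha<\alpha_n$ there is a distribution attaining equality. As $\alpha$ runs over $(0,\alpha_n)$, the value $V_n$ of this distribution runs over $(0,1)$.
\end{assertion}

\begin{proof}
Let $F$ be the distribution function. By backward induction $V_n=v_n$, where $v_0=0$ and $v_k=\me\max(X_1,v_{k-1})$. Thus the increments $\Delta_k=v_k-v_{k-1}$ satisfy
\begin{equation}\label{incr}
\Delta_k=\int_{v_{k-1}}^1(1-F(u))\dd u,\qquad k=1,\dots,n,
\end{equation}
whence
$$\int_{v_{k-1}}^{v_k}F(u)\dd u=\Delta_{k+1}\quad(k<n),\qquad \int_{v_{n-1}}^1F(u)\dd u=1-v_n .$$
Apply the tangent inequality $F^n\geq ns^{n-1}F-(n-1)s^n$ with $s=s_k$ on $[v_{k-1},v_k)$ for $k<n$, and with $s=s_n$ on $[v_{n-1},1)$. The last interval has length $\Delta_n+1-v_n$. Integrating and collecting terms,
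$$1-M_n=\int_0^1F(u)^n\dd u\geq\sum_{k=1}^n\Delta_k\left[ns_{k-1}^{\,n-1}-(n-1)s_k^{\,n}\right]+g_n(s_n)(1-v_n).$$
By (\ref{rec}) each bracket equals $-\alpha$, and (\ref{line}) follows.

For $\alpha<\alpha_n$ put
$$D_n=\frac{1-s_n}{s_n},\qquad D_k=\frac{D_{k+1}}{s_k}\quad(1\leq k<n),\qquad D=D_1+\dots+D_n .$$
Define $\Delta_k=D_k/(1+D)$ and $v_k=\Delta_1+\dots+\Delta_k$. Let $F=s_k$ on $[v_{k-1},v_k)$ for $k<n$, let $F=s_n$ on $[v_{n-1},1)$, and let $F(1)=1$. The integral of $1-F$ is $\Delta_k-\Delta_{k+1}$ over $[v_{k-1},v_k)$ for $k<n$, and is $(1-s_n)(D_n+1)/(1+D)=\Delta_n$ over $[v_{n-1},1)$. So (\ref{incr}) holds, and the $v_k$'s are the stopping values for $F$. All the tangent inequalities are now equalities, hence so is (\ref{line}). Finally, $V_n=D/(1+D)$, where $D$ is continuous in $\alpha$, tends to $\infty$ as $\alpha\to0$, and tends to $0$ as $\alpha\to\alpha_n$.
\end{proof}

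If $V_n=v$, then replacing $X_i$ by $v+t(X_i-v)$, with $0\leq t\leq1$, preserves $V_n$ and turns $M_n$ into $v+t(M_n-v)$. Hence the prophet region is
$$\{(v,m):\ 0\leq v\leq1,\ v\leq m\leq\Gamma_n(v)\}.$$

\paragraph{The ratio.}
By truncation and scaling, it is enough to consider distributions on $[0,1]$. For $\alpha=\alpha_n$ the bound (\ref{line}) reads $M_n\leq(1+\alpha_n)V_n$. For $\alpha<\alpha_n$ the extremal distribution has $M_n\geq(1+\alpha)V_n$, because $\gamma_n(\alpha)\leq1$. Therefore
\begin{equation}\label{an}
a_n=1+\alpha_n .
\end{equation}

\paragraph{The difference.}
There is a unique $\alpha\in(0,\alpha_n)$ with $\alpha+\gamma_n(\alpha)=1$. For this $\alpha$ the bound (\ref{line}) reads $M_n-V_n\leq\alpha$, and it is attained. Therefore
\begin{equation}\label{bn}
b_n=\Gamma_n(v)-v\quad\text{for some }v\in(0,1).
\end{equation}

\section{An entropy formula}\label{S3}

When $n$ changes, so do both the map in (\ref{rec}) and the number of times it is iterated. To compare the results we shall use the variable
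$$z_n(\alpha):=s_n^{\sqrt{n(n-1)}} .$$
The reason for this exponent is that $g_n$, written as a function of $z_n$, is monotone in $n$ (Lemma \ref{tail} in the Appendix). The equation for $\alpha_n$ becomes $z_n(\alpha)=1$.

We next express $\log z_n$ as the maximum of a concave functional. This is an instance of the duality of geometric programming \cite{DPZ}, and we prove it directly. Denote
$$x=1-\frac1n,\qquad \theta=n\log\frac1x,\qquad \omega_k=x^{\,n-k-1/2}\quad(k\in\mathbb Z).$$
Then $\theta>1$ and
\begin{equation}\label{omega}
\omega_{k-1}=x\,\omega_k,\qquad \omega_k-\omega_{k-1}=\frac{\omega_k}{n},\qquad \omega_{n-1}=\sqrt x .
\end{equation}
For a probability vector $\pi=(\pi_0,\dots,\pi_{n-1})$ write $\sigma_k=\pi_0+\dots+\pi_{k-1}$, so that $\sigma_0=0$ and $\sigma_n=1$. Define
\begin{equation}\label{J}
J_n(\pi):=\sum_{k=0}^{n-1}\omega_k\,\pi_k\log\frac{\alpha}{(n-1)\pi_k}+\frac1n\sum_{k=1}^{n-1}\omega_k\,\sigma_k(\theta-\log\sigma_k).
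\end{equation}
Here and below, a logarithm multiplied by zero counts as zero.

\begin{lemma}\label{entropy}
For every $\alpha>0$ we have $\log z_n(\alpha)=\max_\pi J_n(\pi)$. If $\alpha\leq\alpha_n$, the maximum is attained at a vector satisfying $(n-1)\pi_k\geq\alpha$ for all $k$.
\end{lemma}

\begin{proof}
In terms of $w_k=s_k^{\,n}$ the recursion (\ref{rec}) is
$$w_{k+1}=\frac{w_k^{\,x}}{x}+\frac{\alpha}{n-1}.$$
Let $h_k=\sigma_k\log(w_k/\sigma_k)$, so $h_0=0$. Since $\sigma_{k+1}=\sigma_k+\pi_k$, concavity of the logarithm gives
\begin{align}
h_{k+1}&\geq\sigma_k\log\frac{w_k^{\,x}}{x\,\sigma_k}+\pi_k\log\frac{\alpha}{(n-1)\pi_k}\nonumber\\
&=x\,h_k+\frac{\sigma_k}{n}(\theta-\log\sigma_k)+\pi_k\log\frac{\alpha}{(n-1)\pi_k}.\label{logsum}
\end{align}
Multiply by $\omega_k$ and sum over $k=0,\dots,n-1$. By (\ref{omega}) the terms with $h_k$ telescope, leaving
$$J_n(\pi)\leq\sqrt x\,h_n=\sqrt{n(n-1)}\,\log s_n=\log z_n(\alpha).$$
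Equality holds in (\ref{logsum}) for every $k$ if
$$\frac{\sigma_k}{\sigma_{k+1}}=\frac{w_k^{\,x}}{x\,w_{k+1}},\qquad\text{equivalently}\qquad\frac{\pi_k}{\sigma_{k+1}}=\frac{\alpha}{(n-1)w_{k+1}} .$$
The first ratio lies in $[0,1)$ and vanishes only for $k=0$. So these relations, together with $\sigma_n=1$, define a probability vector, which is a maximiser.

If $\alpha\leq\alpha_n$, then all $w_k\leq1$. For this maximiser we then have
$$\frac{\sigma_k}{w_k}=\frac{w_k^{\,x-1}}{x}\cdot\frac{\sigma_{k+1}}{w_{k+1}}\geq\frac{\sigma_{k+1}}{w_{k+1}}\quad(1\leq k<n),\qquad\frac{\sigma_n}{w_n}\geq1 .$$
Hence $(n-1)\pi_k/\alpha=\sigma_{k+1}/w_{k+1}\geq1$ for $k=0,\dots,n-1$.
\end{proof}

\section{The passage from $n$ to $n+1$}\label{S4}

In this section a prime marks a quantity associated with $n+1$ observations. Thus
$$x'=\frac{n}{n+1},\qquad\theta'=(n+1)\log\frac1{x'},\qquad\omega'_j=(x')^{\,n-j+1/2}.$$
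Denote also
$$r=\frac{x}{x'}=1-\frac1{n^2},\qquad\lambda=\log\frac1r,\qquad\kappa=\lambda-\theta+\theta' .$$
By Lemma \ref{bounds}(i) in the Appendix $\omega_0<\omega_0'$, and therefore
\begin{equation}\label{ratio}
\frac{\omega_j}{\omega'_j}=\frac{\omega_0}{\omega'_0}\,r^{-j}\leq r^{-j}.
\end{equation}

\begin{lemma}\label{key}
For $0<\alpha\leq\alpha_{n+1}$ we have $z_n(\alpha)>z_{n+1}(\alpha)$.
\end{lemma}

\begin{proof}
Let $\pi'=(\pi'_0,\dots,\pi'_n)$ be the maximiser of $J_{n+1}$ given by Lemma \ref{entropy}. In terms of the concave functions
$$\varphi(t)=t\log\frac{\alpha}{nt},\qquad f(t)=t(\theta'-\log t)$$
we have
\begin{equation}\label{Jprime}
\log z_{n+1}(\alpha)=\sum_{j=0}^n\omega'_j\,\varphi(\pi'_j)+\sum_{j=1}^n\frac{\omega'_j}{n+1}\,f(\sigma'_j).
\end{equation}
Note that $\varphi(\pi'_j)\leq0$, because $n\pi'_j\geq\alpha$. Also $f\leq\theta'$ on $[0,1]$, because $\theta'>1$ makes $f$ increasing there.

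Think of $\pi'$ as the distribution of the number of marked items among $n$, and delete one item uniformly at random. The number of marked items left has the distribution
\begin{equation}\label{delete}
\pi_k=\frac{(n-k)\pi'_k+(k+1)\pi'_{k+1}}{n},\qquad k=0,\dots,n-1,
\end{equation}
whose partial sums are
\begin{equation}\label{delete2}
\sigma_k=\frac{(n-k)\sigma'_k+k\,\sigma'_{k+1}}{n},\qquad k=0,\dots,n .
\end{equation}
The same interpolation is familiar from proofs that Riemann sums of convex functions are monotone \cite{BJ}. We estimate the two sums in (\ref{J}) for this $\pi$. Put
$$S=\frac1n\sum_{k=1}^{n-1}\omega_k\sigma_k,\qquad U=\frac1n\sum_{k=1}^{n-1}\omega_k,\qquad U'=\frac1{n+1}\sum_{j=1}^{n}\omega'_j .$$
From (\ref{omega}) and summation by parts,
\begin{equation}\label{SU}
S\leq U=\sqrt x-\omega_0,\qquad U'=\sqrt{x'}-\omega'_0,\qquad\sum_{k=0}^{n-1}\omega_k\pi_k=\sqrt x-S .
\end{equation}

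For the first sum, observe that by (\ref{delete}) the number $n\pi_k/(n+1)$ is a convex combination of $\pi'_k$ and $\pi'_{k+1}$. Hence
\begin{align*}
\pi_k\log\frac{\alpha}{(n-1)\pi_k}&=\lambda\pi_k+\frac{n+1}{n}\,\varphi\!\left(\frac{n\pi_k}{n+1}\right)\\
&\geq\lambda\pi_k+\frac{(n-k)\varphi(\pi'_k)+(k+1)\varphi(\pi'_{k+1})}{n}.
\end{align*}
After multiplying by $\omega_k$ and summing, the coefficient of $\varphi(\pi'_j)$, $0\leq j\leq n$, is
$$\frac{(n-j)\omega_j+j\,\omega_{j-1}}{n}=\omega_j\left(1-\frac j{n^2}\right)\leq\omega_j\,r^j\leq\omega'_j ,$$
by Bernoulli's inequality and (\ref{ratio}). Since $\varphi(\pi'_j)\leq0$, we obtain
\begin{equation}\label{first}
\sum_{k=0}^{n-1}\omega_k\,\pi_k\log\frac{\alpha}{(n-1)\pi_k}\geq\sum_{j=0}^n\omega'_j\,\varphi(\pi'_j)+\lambda(\sqrt x-S).
\end{equation}

For the second sum, write $\sigma_k(\theta-\log\sigma_k)=f(\sigma_k)+(\theta-\theta')\sigma_k$. By (\ref{delete2}) and concavity of $f$,
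$$\frac1n\sum_{k=1}^{n-1}\omega_kf(\sigma_k)\geq\sum_{j=1}^nq_jf(\sigma'_j),\qquad q_j:=\frac{(n-j)\omega_j+(j-1)\omega_{j-1}}{n^2},$$
where $q_1+\dots+q_n=U$. Again by Bernoulli's inequality and (\ref{ratio}),
$$(n+1)q_j=\omega_j\,r\left(1-\frac{j-1}{n(n-1)}\right)\leq\omega_j\,r^j\leq\omega'_j .$$
So the numbers $\omega'_j/(n+1)-q_j$ are nonnegative, with sum $U'-U$. Since $f\leq\theta'$, it follows that
\begin{equation}\label{second}
\frac1n\sum_{k=1}^{n-1}\omega_k\,\sigma_k(\theta-\log\sigma_k)\geq\sum_{j=1}^n\frac{\omega'_j}{n+1}f(\sigma'_j)+(\theta-\theta')S-\theta'(U'-U).
\end{equation}

Now add (\ref{first}) and (\ref{second}), and use $\log z_n(\alpha)\geq J_n(\pi)$ together with (\ref{Jprime}). By Lemma \ref{bounds}(iii) we have $\kappa>0$, so $S$ may be replaced by $U$. In view of (\ref{SU}) this gives
\begin{align*}
\log\frac{z_n(\alpha)}{z_{n+1}(\alpha)}&\geq\lambda\sqrt x-\kappa S-\theta'(U'-U)\\
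&\geq\lambda\sqrt x-\kappa U-\theta'(U'-U)\\
&=\kappa\,\omega_0+\theta'(\omega'_0-\omega_0)+\left(\theta\sqrt x-\theta'\sqrt{x'}\right).
\end{align*}
By Lemma \ref{bounds} the last expression exceeds
$$\frac{1}{3(n+1)(2n+1)}-\frac1{24\,n(n-1)} .$$
This is positive, because $8n(n-1)-(n+1)(2n+1)=6n^2-11n-1>0$ for $n\geq2$.
\end{proof}

\begin{thm}\label{main}
For every $n\geq2$,
$$a_n<a_{n+1},\qquad b_n<b_{n+1},\qquad\text{and}\qquad\Gamma_n(v)<\Gamma_{n+1}(v)\quad\text{for all }0<v<1 .$$
Therefore the prophet regions form a strictly increasing sequence of sets.
\end{thm}

\begin{proof}
By Lemma \ref{key}, $z_n(\alpha_{n+1})>z_{n+1}(\alpha_{n+1})=1$. Since $z_n$ is increasing and $z_n(\alpha_n)=1$, the roots satisfy $\alpha_n<\alpha_{n+1}$. By (\ref{an}) this is $a_n<a_{n+1}$.

Let $G_n(t)=g_n\bigl(e^{-t/\sqrt{n(n-1)}}\bigr)$, a strictly decreasing function of $t\geq0$. For $0<\alpha\leq\alpha_n$ put $t=-\log z_n(\alpha)$ and $t'=-\log z_{n+1}(\alpha)$. Then $0\leq t<t'$ by Lemma \ref{key}, and Lemma \ref{tail} yields
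\begin{equation}\label{gamma}
\gamma_n(\alpha)=G_n(t)>G_n(t')>G_{n+1}(t')=\gamma_{n+1}(\alpha).
\end{equation}

Fix $v\in(0,1)$. By Proposition \ref{fixed} there is $\alpha\in(0,\alpha_{n+1})$ such that
$$\Gamma_{n+1}(v)=1+\alpha v-\gamma_{n+1}(\alpha)(1-v).$$
If $\alpha\leq\alpha_n$, then (\ref{line}) and (\ref{gamma}) give $\Gamma_n(v)<\Gamma_{n+1}(v)$. If $\alpha>\alpha_n$, then
$$\Gamma_n(v)\leq(1+\alpha_n)v<(1+\alpha)v\leq\Gamma_{n+1}(v),$$
where the last step uses $\gamma_{n+1}(\alpha)\leq1$.

Finally, for the point $v$ in (\ref{bn}) we get $b_n=\Gamma_n(v)-v<\Gamma_{n+1}(v)-v\leq b_{n+1}$.
\end{proof}

\paragraph{Remark}
The splitting argument from the Introduction suggests a simpler route: replace $F$ by $F^{n/(n+1)}$, which preserves the distribution of the maximum, and hope that the gambler's value does not increase. This fails already for $n=2$. Put $\delta=\varepsilon^{7/2}$, and let the maximum equal $0$ with probability $\varepsilon^6$, equal $1+K$ with probability $\delta/K$, and equal $1$ otherwise. In the limit $K\to\infty$, the stopping values for $n$ i.i.d.\ observations with this maximum satisfy
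$$v_{k+1}=v_k+\frac\delta n+\bigl(1-\varepsilon^{6/n}\bigr)(1-v_k)_+ .$$
As $\varepsilon\to0$, this gives $V_2-1\sim\delta/2$, whereas $V_3-1\sim2\delta/3$. So the monotonicity holds for the worst case, but not for each distribution of the maximum.

\section{Asymptotics}

Let $\psi(y)=y-y\log y$ for $y\in[0,1]$, and let $\alpha^*=0.3414\dots$ be the root of
\begin{equation}\label{kertz}
\int_0^1\frac{{\rm d}y}{\alpha^*+\psi(y)}=1 .
\end{equation}
The value of the limit in the next statement is due to Kertz \cite{Kertz}.

\begin{assertion}\label{limit}
As $n\to\infty$, we have $a_n\uparrow1+\alpha^*$ and
$$a_n=1+\alpha^*-\frac cn+o\!\left(\frac1n\right),\qquad\text{where}\quad\frac1c=2\int_0^1\frac{{\rm d}y}{(\alpha^*+\psi(y))^2}.$$
\end{assertion}

\begin{proof}
Take $\alpha=\alpha_n$ and $y_k=s_k^{\,n-1}$, so that $0=y_0<\dots<y_n=1$. Writing $L=-\log y$, the recursion (\ref{rec}) becomes
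\begin{equation}\label{euler}
y_{k+1}-y_k=\frac{\alpha_n+\psi_n(y_{k+1})}{n},\qquad\psi_n(y):=y+(n-1)y\bigl(1-e^{-L/(n-1)}\bigr).
\end{equation}
Here $0\leq\psi_n\leq1$, and by Taylor's formula $n(\psi-\psi_n)\to yL^2/2$ uniformly on $[0,1]$. Summing (\ref{euler}) shows that $\alpha_n\leq1$, so the partition $(y_k)$ has mesh at most $2/n$. By Theorem \ref{main}, $\alpha_n$ increases to a positive limit. Passing to the limit in
$$\sum_{k=0}^{n-1}\frac{y_{k+1}-y_k}{\alpha_n+\psi_n(y_{k+1})}=1$$
identifies it as the root of (\ref{kertz}).

Put $H_n=1/(\alpha_n+\psi)$ and $H=1/(\alpha^*+\psi)$, and let $\chi_n(y)=n(y-y_k)$ on $[y_k,y_{k+1})$. The derivative of $H_n$ is $-LH_n^2$. Integrating by parts on each cell and using (\ref{euler}),
$$n\left(\int_0^1H_n\dd y-1\right)=-\sum_{k=1}^{n}\bigl(\psi(y_k)-\psi_n(y_k)\bigr)H_n(y_k)+\int_0^1\chi_n\,LH_n^2\dd y .$$
By (\ref{euler}) the sum is a Riemann sum, and it converges to $\frac12\int_0^1yL^2H^2\dd y$. The functions $\chi_n$ are bounded by $2$, and their averages over the cells approach $1/(2H)$ uniformly. Thus $\int\chi_n\phi\dd y\to\int\phi/(2H)\dd y$ for every continuous $\phi$, and hence for every integrable $\phi$. Since $LH_n^2\to LH^2$ in mean, the last integral converges to $\frac12\int_0^1LH\dd y$.

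The derivative of $yLH$ is $LH-yL^2H^2-H$, and $yLH$ vanishes at both endpoints. Therefore
$$n(\alpha^*-\alpha_n)\int_0^1H_nH\dd y=n\left(\int_0^1H_n\dd y-1\right)\longrightarrow\frac12\int_0^1H\dd y=\frac12 ,$$
and the expansion follows.
\end{proof}

\section{Appendix}

\subsection{A binomial tail}

The value $g_n(s)$ is the probability of at most one success in $n$ Bernoulli trials with failure probability $s$. The following comparison also follows from known stochastic orderings for sums of exponential variables \cite{BP}. We derive it from Descartes' rule of signs, in this form: a nontrivial linear combination of $m$ exponential functions with distinct real exponents has at most $m-1$ real zeros, counted with multiplicity (\cite{PS}, Part V, Chapter 1).

\begin{lemma}\label{tail}
The functions $G_n(t)=g_n\bigl(e^{-t/\sqrt{n(n-1)}}\bigr)$ satisfy $G_n(t)>G_{n+1}(t)$ for all $t>0$ and $n\geq2$.
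\end{lemma}

\begin{proof}
With $c_n=\sqrt{n/(n-1)}$ we have
$$G_n(t)=ne^{-t/c_n}-(n-1)e^{-c_nt}=1-\frac{t^2}{2}+O(t^3),\qquad t\to0 .$$
Hence $G_n-G_{n+1}$ has a zero of multiplicity at least three at $t=0$. This difference is a combination of four exponentials, with decay rates $1/c_n<1/c_{n+1}<c_{n+1}<c_n$, so it has no other real zero. For large $t$ it is positive, since the term $ne^{-t/c_n}$ dominates.
\end{proof}

\subsection{Elementary bounds}

We keep the notation of Sections \ref{S3} and \ref{S4}.

\begin{lemma}\label{bounds}
For $n\geq2$,
\begin{itemize}
\item[\rm(i)] $\dfrac13<\omega_0<\omega'_0$,
\item[\rm(ii)] $\theta\sqrt x\geq1-\dfrac1{24\,n(n-1)}$ \ and \ $\theta'\sqrt{x'}\leq1$,
\item[\rm(iii)] $\kappa\geq\dfrac1{(n+1)(2n+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), put $u=1/(2n-1)$. Then
$$-\log\omega_0=\left(n-\frac12\right)\log\frac n{n-1}=\frac{\artanh u}{u}=1+\frac{u^2}{3}+\frac{u^4}5+\cdots,$$
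which is strictly decreasing in $n$. For $n=2$ we have $\omega_0=2^{-3/2}>1/3$.

For (ii), put $u=1/\bigl(2\sqrt{n(n-1)}\bigr)$. Then
$$\theta\sqrt x=\sqrt{n(n-1)}\,\log\frac n{n-1}=\frac{\arsinh u}{u}=\frac1u\int_0^u\frac{{\rm d}t}{\sqrt{1+t^2}} ,$$
which lies between $1-u^2/6$ and $1$. Use the lower bound for $n$ and the upper bound for $n+1$.

For (iii), note that $\theta-\theta'=n\lambda-\log(1+1/n)$. From $2t/(2+t)\leq\log(1+t)\leq t$, valid for $t\geq0$, we get
\[
\kappa=\log\left(1+\frac1n\right)-(n-1)\log\left(1+\frac1{n^2-1}\right)\geq\frac2{2n+1}-\frac1{n+1},
\]
and the right-hand side equals $1/((n+1)(2n+1))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} Bennett, G. and Jameson, G. (2000). Monotonic averages of convex functions. {\it J. Math. Anal. Appl.} {\bf 252}, 410--430.

\bibitem{BP} Bon, J.-L. and P\u{a}lt\u{a}nea, E. (1999). Ordering properties of convolutions of exponential random variables. {\it Lifetime Data Anal.} {\bf 5}, 185--192.

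\bibitem{Correa} Correa, J., Foncea, P., Hoeksma, R., Oosterwijk, T. and Vredeveld, T. (2021). Posted price mechanisms and optimal threshold strategies for random arrivals. {\it Math. Oper. Res.} {\bf 46}, 1452--1478.

\bibitem{DPZ} Duffin, R.J., Peterson, E.L. and Zener, C. (1967). {\it Geometric Programming: Theory and Application}. Wiley.

\bibitem{GD} Gnedin, A. and Derbazi, Z. (2022). The last-success stopping problem with random observation times. arXiv:2207.05156.

\bibitem{HK} Hill, T.P. and Kertz, R.P. (1982). Comparisons of stop rule and supremum expectations of i.i.d.\ random variables. {\it Ann. Probab.} {\bf 10}, 336--345.

\bibitem{Survey} Hill, T.P. and Kertz, R.P. (1992). A survey of prophet inequalities in optimal stopping theory. {\it Contemp. Math.} {\bf 125}, 191--207.

\bibitem{Kertz} Kertz, R.P. (1986). Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality. {\it J. Multivariate Anal.} {\bf 19}, 88--112.

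\bibitem{KS} Krengel, U. and Sucheston, L. (1978). On semiamarts, amarts, and processes with finite value. In {\it Probability on Banach Spaces}, 197--266. Dekker.

\bibitem{Liu} Liu, A., Paes Leme, R., P\'al, M., Schneider, J. and Sivan, B. (2021). Variable decomposition for prophet inequalities and optimal ordering. In {\it Proc. 22nd ACM Conference on Economics and Computation}.

\bibitem{PS} P\'olya, G. and Szeg\H{o}, G. (1976). {\it Problems and Theorems in Analysis II}. Springer.

\bibitem{SM} Saint-Mont, U. (2002). A simple derivation of a complicated prophet region. {\it J. Multivariate Anal.} {\bf 80}, 67--72.

\end{thebibliography}

\end{document}
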